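\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}

\title{Representable matroids with one circuit size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matroid is equicardinal if all of its circuits have the same size. In 1971, Murty found all connected equicardinal binary matroids. In this paper, we solve the corresponding problem over every finite field, up to finitely many exceptions for each field. Apart from these exceptions, the only examples are balanced series extensions of rank-one uniform matroids and of duals of projective and affine geometries over subfields. We also give exact characterizations over $GF(3)$ and over the real numbers.
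\end{abstract}

\section{Introduction}

If all cycles of a 2-connected graph have the same length, then the graph is a cycle or consists of internally disjoint paths of equal length joining two vertices. Matroids allow much more variety. The aim of this paper is to show that little of this variety survives once a finite field of representation is fixed.

A matroid is \emph{equicardinal} if all of its circuits have the same size. A \emph{balanced series extension} of a matroid is obtained by replacing every element by $k$ elements in series, for some positive integer $k$. Note that we allow $k=1$. This operation preserves being equicardinal. Other terminology follows~\cite{oxley}. A connected matroid with only one circuit is itself a circuit, so we consider matroids with at least two circuits.

The problem of determining the equicardinal matroids goes back to Young, Murty, and Edmonds~\cite{yme}. Their duals, the matroid designs, include the Steiner systems, and Young~\cite{young} constructed large families of them. Attention has therefore turned to particular classes. The basic result is due to Murty~\cite{murty}.

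\begin{theorem}
A connected binary matroid with at least two circuits is equicardinal if and only if it is a balanced series extension of $U_{1,n}$ for some $n\geq 3$, or of the dual of $PG(n,2)$ or $AG(n,2)$ for some $n\geq 2$.
\end{theorem}

Lewis, McNulty, Neudauer, Reid, and Sheppardson~\cite{lewis} later solved the problem for bicircular matroids, and Lemos, Reid, and Wu~\cite{lrw} studied binary matroids with two circuit sizes; see~\cite{wwz} for a recent account. We know of no earlier classification over a finite field other than $GF(2)$. Our main result covers all finite fields.

\begin{theorem}
\label{main}
For every prime power $q$, there is a finite set $\mathcal{E}_q$ of matroids with the following property. A connected $GF(q)$-representable matroid with at least two circuits is equicardinal if and only if it is a balanced series extension of one of the following:
\begin{enumerate}
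\item[(i)] $U_{1,n}$ for some $n\geq 3$;
\item[(ii)] the dual of $PG(n,s)$ or $AG(n,s)$, where $n\geq 2$ and $GF(s)$ is a subfield of $GF(q)$; or
\item[(iii)] a member of $\mathcal{E}_q$.
\end{enumerate}
\end{theorem}

In coding terms, this theorem concerns linear codes whose minimal codewords all have the same weight. Bonisoli~\cite{bonisoli} treated the much stronger condition that all nonzero codewords have the same weight.

We do not determine $\mathcal{E}_q$ in general. Doing so would require finding all $GF(q)$-representable uniform matroids, and so would settle the MDS conjecture. When $q=3$, however, we can identify the exceptions. The \emph{code} of a represented matroid is the null space of the representing matrix.

\begin{theorem}
\label{ternary}
A connected ternary matroid with at least two circuits is equicardinal if and only if it is a balanced series extension of one of the following:
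\begin{enumerate}
\item[(i)] $U_{1,n}$ for some $n\geq 3$;
\item[(ii)] the dual of $PG(n,3)$ or $AG(n,3)$ for some $n\geq 1$; or
\item[(iii)] a ternary matroid of rank at most seven whose code is self-orthogonal and has minimum weight six.
\end{enumerate}
\end{theorem}

The matroids in (iii) have at most fourteen elements, since the dimension of a self-orthogonal code is at most half its length.

Over the real numbers, the corank-three case is the subject of Murty's conjecture on magic configurations~\cite{magic}, which was proved by Ackerman, Buchin, Knauer, Pinchasi, and Rote~\cite{abkpr}. We extend their theorem to all dimensions. Let $J_{10}$ be obtained from $(F_7^-)^\ast$ by adding an element in series with each of the three elements that lie on only two 3-point lines of $F_7^-$.

\begin{theorem}
\label{real}
A connected $\mathbb{R}$-representable matroid with at least two circuits is equicardinal if and only if it is a balanced series extension of a uniform matroid or of $J_{10}$.
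\end{theorem}

Our approach comes from Crenshaw and Oxley's work on orderable matroids~\cite{co}. They show that an orderable series extension of $U_{2,n}$ with $n\geq 4$ is balanced. They then view the sizes of series classes as weights on the points of the dual, contract to rank two, and use the resulting linear equations to eliminate restrictions of $PG(2,3)$. Equicardinal matroids satisfy the same rank-two balance condition. We show that, in large rank, this condition forces the entire geometry.

Section~\ref{prelims} introduces the weights and gives some examples. We prove Theorem~\ref{main} in Section~\ref{finite}, Theorem~\ref{ternary} in Section~\ref{tern}, and Theorem~\ref{real} in Section~\ref{reals}.

\section{Preliminaries}
\label{prelims}

A \emph{design} is a simple connected matroid $M$ of rank at least two, together with a positive weight $w(x)$ on each point $x$, such that every cocircuit has weight one. We write $\omega(M)$ for the total weight, so every hyperplane has weight $\omega(M)-1$.

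Let $N$ be a connected matroid with at least two circuits. All circuits of $N$ have size $c$ if and only if $\si(N^\ast)$ is a design when each point is given weight $1/c$ times the size of the corresponding series class of $N$. Thus our task is to classify designs.

For a flat $F$ of a design $M$, let $M_F$ be $\si(M/F)$, where each point is given the total weight of its parallel class. We call $M_F$ a \emph{contraction} of $M$. A \emph{coline} is a flat $L$ of rank $r(M)-2$, and its \emph{classes} are the sets $H-L$, where $H$ is a hyperplane containing $L$.

We begin with some elementary facts, versions of which are familiar from the theory of matroid designs. In particular, (i) also follows from a result of Seymour that two largest circuits of a connected matroid cannot be skew.

\begin{proposition}
\label{basics}
Let $M$ be a design.
\begin{enumerate}
\item[(i)] Every contraction of $M$ of rank at least two is a design.
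\item[(ii)] Every coline has $m$ classes for some $m\geq 3$, and each has weight $1/(m-1)$. Thus each class has weight at most $1/2$, and has weight at least $1/q$ when $M$ is $GF(q)$-representable.
\item[(iii)] The weights are rational and are determined by the matroid $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every cocircuit of $M/F$ is a cocircuit of $M$. For (i), it therefore suffices to show that $M/p$ is connected when $p$ is a point and $r(M)\geq 3$. Assume otherwise. Then $M$ is the parallel connection, with basepoint $p$, of simple connected matroids $M_1$ and $M_2$ of rank at least two.

As $p$ lies in a circuit of $M_i$ with at least three elements, $M_i$ has a coline avoiding $p$ that has at least three classes. Let these be $P_0,P_1,P_2,\dots$, where $p\in P_0$ and $P_1$ is a lightest of the remaining classes. The set $P_1\cup P_2\cup\cdots$ is a cocircuit of $M_i$ avoiding $p$, so it is a cocircuit of $M$ and has weight one. Hence $D_i=P_0\cup P_2\cup\cdots$ is a cocircuit of $M_i$ containing $p$, and $w(D_i-p)\geq 1/2$. Then $D_1\cup D_2$ is a cocircuit of $M$ of weight exceeding one, a contradiction.

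By (i), the contraction of a coline is $U_{2,m}$ for some $m\geq 3$. Every $m-1$ of its points have total weight one, so (ii) holds. For (iii), we use induction on the rank, the rank-two case being given by (ii). For every point $x$,
\begin{equation}
\label{point}
w(x)=\omega(M)-\omega(M_x).
\end{equation}
Summing over $x$ gives $(|E(M)|-1)\,\omega(M)=\sum_x\omega(M_x)$. This determines $\omega(M)$, and then (\ref{point}) determines $w$.
\end{proof}

We call circuits, projective geometries, and affine geometries \emph{standard} designs. By (iii), all points of $U_{n,n+1}$, of $PG(n-1,s)$, and of $AG(n-1,s)$ have weight $1/2$, $s^{1-n}$, and $s^{2-n}/(s-1)$, respectively.

\begin{lemma}
\label{twolines}
If a rank-three design $M$ is the union of two flats of rank at most two, then $M\cong U_{3,4}$.
\end{lemma}

\begin{proof}
Let the flats be $F_1$ and $F_2$. As $M$ has no coloops, there are distinct points $a,a'$ in $F_1-F_2$ and distinct points $b,b'$ in $F_2-F_1$. Both $\{a,b\}$ and $\{a',b'\}$ are lines, so $w(\{a,a',b,b'\})=w(F_1)+w(F_2)\geq\omega(M)$. Thus $M$ has exactly four points, and the result follows as $M$ is connected.
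\end{proof}

The next two lemmas do not need representability.

\begin{lemma}
\label{circuitlift}
If a contraction of a design $M$ is a circuit of rank at least three, then $M$ is a circuit.
\end{lemma}

\begin{proof}
By induction, we may assume that $M_p\cong U_{n,n+1}$ for some point $p$ and some $n\geq 3$. Let $\ell_0,\ell_1,\dots,\ell_n$ be the lines through $p$, so $w(\ell_i-p)=1/2$. Let $a_i$ be a lightest point of $\ell_i-p$. Any $n-1$ of the points $a_i$ span a coline that avoids $p$. Call $\ell_i$ \emph{long} if it has at least three points.

Suppose $\ell_i$ and $\ell_j$ are distinct long lines, and take such a coline containing $a_i$ and $a_j$. The class of $p$ contains $\ell_i-a_i$ and $\ell_j-a_j$, so its weight is at least $w(p)+1/4+1/4$. This contradicts Proposition~\ref{basics}(ii).

Now suppose $\ell_0$ is the only long line, and let $L=\cl(\{a_2,\dots,a_n\})$. Since $w(a_1)=1/2$, the set $\{a_1\}$ is a class of $L$, and $L$ has exactly three classes. But the points of $\ell_0$ lie in at least three further classes, a contradiction.

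Thus no line is long. Hence $M$ is connected, has rank $n+1$, and has $n+2$ points, so it is a circuit.
\end{proof}

\begin{lemma}
\label{allaffine}
When $n\geq 4$, there is no design $M$ such that $M_x\cong AG(n-1,s)$ for every point $x$.
\end{lemma}

\begin{proof}
We use the usual divisibility test for extending a block design. By (\ref{point}), all points of such an $M$ have the same weight, so all lines have the same number $t$ of points. Each hyperplane then has $y=1+(t-1)s^{n-2}$ points, and $|E(M)|=sy-(s-1)$. Each point is on $s(s^{n-1}-1)/(s-1)$ hyperplanes. Counting incidences, we find that $y$ divides $s(s^{n-1}-1)$, and so divides $s^{n-1}-1$. As
\[
(t-1)(s^{n-1}-1)=sy-(s+t-1),
\]
it follows that $y$ divides $s+t-1$. But $y\geq 1+(t-1)s^2>s+t-1$.
\end{proof}

We end this section with two examples showing that exceptions do occur.

\begin{example}
In $F_7^-$, give weight $1/6$ to the four points that are on three 3-point lines, and give weight $1/3$ to the other three points. Every line has weight $2/3$, so this is a design with $\omega=5/3$. Thus all circuits of $J_{10}$ have six elements, although its series classes have different sizes. In~\cite{co}, the matroid $F_7^-$ is likewise a case that is handled without the linear equations.
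\end{example}

\begin{example}
The extended ternary Golay code is a self-orthogonal $[12,6,6]$ code. The differences of the incidence vectors of the lines of $PG(2,3)$ span a self-orthogonal ternary $[13,6,6]$ code. The corresponding matroids have ranks six and seven, so both satisfy Theorem~\ref{ternary}(iii).
\end{example}

\section{A Characterization over Finite Fields}
\label{finite}

In this section, we prove Theorem~\ref{main}. We first show that a design with a large projective geometry as a contraction is standard. Next we use Ramsey's Theorem to show that a design of large rank contracts to a circuit or to an exponentially dense matroid. The Growth Rate Theorem then supplies the projective geometry.

Throughout, $\F=GF(q)$. We use the following standard fact. If $n\geq 3$ and a restriction $R$ of $PG(n-1,q)$ is isomorphic to $PG(n-1,s)$, then $\F$ has a subfield $\K$ of order $s$ and, after a change of basis, $R$ consists of the points that are represented by vectors in $\K^n$. Such points are called \emph{rational}. We also need a theorem of Basterfield and Kelly~\cite{bk} and Greene~\cite{greene}.

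\begin{proposition}
\label{greene}
A simple matroid has at least as many hyperplanes as points.
\end{proposition}

\begin{lemma}
\label{pglift}
There is an integer $n_0=n_0(q)$ with the following property. If $M$ is an $\F$-representable design and $M_p\cong PG(n-1,s)$ for some point $p$ and some $n\geq n_0$, then $M$ is isomorphic to $PG(n,s)$ or $AG(n,s)$.
\end{lemma}

\begin{proof}
Below, $o(1)$ denotes a quantity that tends to zero as $n\to\infty$, at a rate depending only on $q$. Let $\delta=s^{1-n}$, so $w(\ell-p)=\delta$ for every line $\ell$ through $p$. Let $W=\omega(M_p)$, and let $h$ be the weight of a hyperplane of $M$. Then
\begin{equation}
\label{Wh}
W=\frac{s-\delta}{s-1}<2\qquad\text{and}\qquad h=w(p)+\frac{W-\delta}{s}>\frac1s.
\end{equation}

Take a hyperplane $H$ of $M$ avoiding $p$. We may represent $M$ in $\F^n\times\F$ so that $p=(0,1)$, every other point has the form $(v,t)$ with $v\in\K^n-\{0\}$, and $H$ consists of the points with $t=0$.

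For $\lambda\in\F-\{0\}$ and a $\K$-linear map $f\colon\K^n\to\K$, extended $\F$-linearly, let $X_\lambda(f)$ be the weight of the points of $M$ on the hyperplane $t=\lambda f(v)$. Choose $f$ uniformly at random. Each of the $W/\delta$ lines through $p$ contributes at most $\delta$ to $X_\lambda(f)$. The contribution of the line above $v$ depends only on $f(v)$, so these contributions are pairwise independent. Hence
\begin{equation}
\label{moments}
\mathbb{E}X_\lambda=\rho_\lambda/s\qquad\text{and}\qquad\operatorname{Var}X_\lambda\leq 2\delta,
\end{equation}
where $\rho_\lambda$ is the weight of the points other than $p$ that have $t\in\lambda\K$.

\begin{sublemma}
\label{nearly}
After rescaling the last coordinate, $\rho_1=W-o(1)$. Moreover, $w(p)=o(1)$.
\end{sublemma}

The set $H$ has at least $h/\delta\geq s^{n-2}$ points. By Proposition~\ref{greene}, $M|H$ has at least $s^{n-2}$ hyperplanes $L$. The span of each is given by $t=0=f(v)$ for some nonzero $\K$-linear map $f$. As $L$ is a coline of $M$, it lies in a hyperplane of $M$ other than $H$ and $\cl(L\cup p)$. This hyperplane has equation $t=\lambda f(v)$ for some nonzero $\lambda$, and then $X_\lambda(f)=h$.

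Thus, for some $\lambda$, we have $X_\lambda=h$ with probability at least $s^{n-2}/(qs^n)\geq q^{-3}$. Rescale so that $\lambda=1$. By (\ref{moments}), $(h-\rho_1/s)^2\leq 2\delta q^3$. Hence, by (\ref{Wh}), $\rho_1=W+s\,w(p)+o(1)$. As $\rho_1\leq W$, we deduce that \ref{nearly} holds.

\begin{sublemma}
\label{rational}
Every point of $M$ is rational.
\end{sublemma}

Suppose $z=(v,t)$ is a point with $t\notin\K$. As the vectors $v'$ with $(v',0)\in H$ span $\K^n$, there is a hyperplane $L$ of $M|H$ whose map $f$ has $f(v)\neq 0$. Every point $(v',t')$ in the class of $L$ containing $z$ has $f(v')\neq 0$ and $t'=tf(v')/f(v)$. Thus $t'\notin\K$. This class has weight at least $1/q$, which contradicts \ref{nearly} when $n$ is large. So \ref{rational} holds.

We now regard $M$ as a restriction of $PG(n,s)$, giving weight zero to the missing points. For a hyperplane $\Pi$ of $PG(n,s)$, let $e(\Pi)=h-w(\Pi)$. This is zero if $\Pi$ is spanned by points of $M$, and is positive otherwise. In the latter case, call $\Pi$ \emph{deficient}. Since $M_p\cong PG(n-1,s)$, no deficient hyperplane contains $p$.

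\begin{sublemma}
\label{deficient}
Every deficient hyperplane $\Pi$ has $e(\Pi)\geq 1/(s-1)$, and there are at most $2q^3$ deficient hyperplanes.
\end{sublemma}

The points of $M$ in $\Pi$ lie in a hyperplane $Y$ of $\Pi$. The other $s$ hyperplanes through $Y$ partition $E(M)-\Pi$, and each of them misses weight at least one. Thus $(s-1)\,w(E(M)-\Pi)\geq s$, which gives the first assertion.

The $s^n$ hyperplanes avoiding $p$ have weights $X_1(f)$. The mean of these weights is $W/s$, which is $h+o(1)$. Hence, for large $n$, the weight of a deficient hyperplane differs from the mean by at least $1/q$. By Chebyshev's inequality, there are at most $s^n\cdot 2\delta q^2\leq 2q^3$ such hyperplanes. Thus \ref{deficient} holds.

Let $\theta_j=(s^j-1)/(s-1)$. Each point $x$ of $PG(n,s)$ is on $\theta_n$ hyperplanes, and any two points are on $\theta_{n-1}$. Therefore
\[
\sum_{\Pi\ni x}w(\Pi)=\theta_{n-1}\,\omega(M)+s^{n-1}w(x).
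\]
Comparing this with the same equation for $p$, we obtain
\begin{equation}
\label{invert}
w(x)=w(p)-\delta\sum_{\Pi\ni x}e(\Pi).
\end{equation}
Let $\sigma=\sum_\Pi e(\Pi)$. Sum (\ref{invert}) over the $s$ points other than $p$ on a line through $p$. Each deficient hyperplane contains exactly one of these points, so $w(p)=\delta(1+\sigma)/s$.

When $n\geq 2q^3$, the deficient hyperplanes have a common point. Applying (\ref{invert}) at that point gives $\delta\sigma\leq w(p)$, so $\sigma\leq 1/(s-1)$. By \ref{deficient}, there are two possibilities. If no hyperplane is deficient, then (\ref{invert}) shows that every point has positive weight, so $M\cong PG(n,s)$. Otherwise, exactly one hyperplane $\Pi$ is deficient, and $\delta e(\Pi)=w(p)=\delta/(s-1)$. Then $w$ vanishes precisely on $\Pi$, so $M\cong AG(n,s)$.
\end{proof}

\begin{corollary}
\label{pgcor}
If an $\F$-representable design $M$ has, as a contraction, a projective geometry of rank at least $n_1=\max\{n_0+1,4\}$, then $M$ is a projective or affine geometry.
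\end{corollary}

\begin{proof}
We undo the contraction one point at a time. By Lemma~\ref{pglift}, it suffices to show that $M_p\cong AG(n-1,s)$ is impossible when $n\geq n_1$. Assume it holds. For every point $x\neq p$, the design $M_x$ contracts to $PG(n-2,s)$, so it is $PG(n-1,s)$ or $AG(n-1,s)$. By Lemma~\ref{allaffine}, the former occurs for some $x$. Then Lemma~\ref{pglift} implies that $M$ is $PG(n,s)$ or $AG(n,s)$. Hence $M_p\cong PG(n-1,s)$, a contradiction.
\end{proof}

The next lemma shows that a design of large rank cannot stay sparse unless it contracts to a circuit.

\begin{lemma}
\label{ramsey}
Let $n\geq 3$. Every $\F$-representable design of sufficiently large rank has a contraction that is isomorphic to $U_{n,n+1}$, or has a contraction of rank $n+1$ with at least $2^n$ points.
\end{lemma}

\begin{proof}
By Proposition~\ref{basics}(iii), there are only finitely many $\F$-representable designs of rank three. Let $\eta$ be the least weight of a point in any of them, and let $m=\lceil n/\eta\rceil$.

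Represent the design $M$ by a matrix in standard form, with rows indexed by an ordered basis $B$. For $I\subseteq B$, let $P(I)$ be the set of points of $PG(|I|-1,q)$ obtained by restricting the columns to the rows in $I$ and discarding zero vectors. Then $P(I)$ represents the contraction of $\cl(B-I)$. By Ramsey's Theorem, if $r(M)$ is large enough, then $B$ has a subset $B'$ with elements $b_0<b_1<\dots<b_{2m}$ such that, for subsets $I$ of $B'$ of size $3$ or $n+1$, the set $P(I)$ depends only on $|I|$. Call these sets $P_3$ and $P_{n+1}$.

Suppose first that $P_3\cong U_{3,4}$. Then $P_3$ consists of the three unit vectors and one point with no zero coordinate. Take an $n$-element subset $I$ of $B'$. By looking at triples of coordinates, we see that a point of $P(I)$ with at least two nonzero coordinates has no zero coordinate, and that there is at most one such point. As $P(I)$ is connected, it is isomorphic to $U_{n,n+1}$.

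We may now assume that $P_3\not\cong U_{3,4}$. By Lemma~\ref{twolines}, $P_3$ is not covered by the lines $x_1=0$ and $x_2=x_3$. Thus it contains a point $(1,\alpha,\beta)$ with $\alpha\neq\beta$. For each $j$ in $\{1,\dots,m\}$, let $A_j$ be the set of points of $M$ that restrict to this point on the rows $b_0,b_{2j-1},b_{2j}$. Then $w(A_j)\geq\eta$. Every $A_j$ is contained in the set of points with a nonzero entry in row $b_0$. That set is a cocircuit, so it has weight one. Hence some point $x$ lies in at least $n$ of the sets $A_j$.

Scale $x$ to have entry $1$ in row $b_0$. Take any word $(\gamma_1,\dots,\gamma_n)$ in $\{\alpha,\beta\}^n$. By choosing $b_0$ and one suitable row from each of the $n$ pairs, we find a set $I$ on which $x$ restricts to $(1,\gamma_1,\dots,\gamma_n)$. Thus $P_{n+1}$ contains all $2^n$ such points.
\end{proof}

We shall use the following consequence of the Growth Rate Theorem of Geelen, Kung, and Whittle~\cite{gkw}.

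\begin{theorem}
\label{growth}
Let $\mathcal{M}$ be a minor-closed class of matroids that does not contain all simple rank-two matroids. Then there is a constant $c$ such that either
\begin{enumerate}
\item[(i)] every simple rank-$r$ member of $\mathcal{M}$ has at most $cr^2$ points; or
\item[(ii)] for some prime power $s$, the class $\mathcal{M}$ contains all $GF(s)$-representable matroids, and every simple rank-$r$ member of $\mathcal{M}$ has at most $cs^r$ points.
\end{enumerate}
\end{theorem}

We can now prove Theorem~\ref{main}, which we first restate in terms of designs. The step that removes the irrational points is similar to an argument of Nelson~\cite{nelson}.

\begin{theorem}
\label{mainsec}
For every prime power $q$, all but finitely many $GF(q)$-representable designs are standard.
\end{theorem}

\begin{proof}
Suppose that the set $\mathcal{D}$ of non-standard $\F$-representable designs is infinite. Then its members have unbounded rank. Let $\mathcal{M}$ be the class of their minors. By Lemmas~\ref{circuitlift} and~\ref{ramsey}, for every $n\geq 3$, the class $\mathcal{M}$ has a simple member of rank $n+1$ with at least $2^n$ points. Thus Theorem~\ref{growth}(ii) holds for some $s$ and $c$.

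Let $n$ be large. Some member of $\mathcal{D}$ has a $PG(n-1,s)$-minor, so it has a rank-$n$ contraction $M$ with a $PG(n-1,s)$-restriction. Represent $M$ in $\F^n$ so that it contains all points of $\K^n$, where $\K$ is the subfield of order $s$. Let $d=[\F:\K]$.

We construct $\K$-subspaces $U_0\subseteq U_1\subseteq\cdots$ of $\K^n$, beginning with $U_0=\{0\}$. Write $\F U_i$ for the $\F$-span of $U_i$. Suppose $M$ has a point $z_i$ whose image in $\F^n/\F U_{i-1}$ is nonzero and is not a scalar multiple of the image of a vector of $\K^n$. Write $z_i$ as an $\F$-linear combination of $d$ vectors of $\K^n$, and let $U_i$ be spanned by these vectors together with $U_{i-1}$. If there is no such point, we stop.

\begin{sublemma}
\label{stops}
If $z_1,\dots,z_j$ are defined, then $s^j\leq 2cq$.
\end{sublemma}

No non-trivial $\F$-linear combination of $z_1,\dots,z_j$ lies in $\K^n$. Indeed, if $z_i$ is the last vector used in such a combination, then reducing modulo $\F U_{i-1}$ contradicts the choice of $z_i$. Therefore $M/\{z_1,\dots,z_j\}$ has rank $n-j$, and the nonzero vectors of $\K^n$ remain distinct and nonzero in this quotient. Hence
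\[
\frac{s^n-1}{q-1}\leq cs^{n-j},
\]
and \ref{stops} follows.

Thus the process stops at a subspace $U$ whose dimension is bounded independently of $n$. The contraction of the flat $E(M)\cap\F U$ contains all rational points of $\F^n/\F U$ and no others. It is therefore $PG(n-\dim U-1,s)$. For large $n$, this contradicts Corollary~\ref{pgcor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The matroids in (i) and (ii) are equicardinal. Consider the finitely many $GF(q)$-representable designs $M$ that are non-standard or have rank two. For each, let $c_M$ be the least positive integer such that $c_Mw$ is integer-valued. Replace each point $x$ by $c_Mw(x)$ parallel elements, dualize, and put the result in $\mathcal{E}_q$. This matroid is equicardinal.

Conversely, let $N$ be connected, equicardinal, and $GF(q)$-representable, with at least two circuits. Let $M=\si(N^\ast)$. If $M$ is standard of rank at least three, then its weights are equal, so $N$ is a balanced series extension of a matroid in (i) or (ii). Otherwise, by Proposition~\ref{basics}(iii), the circuit size of $N$ is a multiple of $c_M$, and $N$ is a balanced series extension of a member of $\mathcal{E}_q$.
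\end{proof}

\section{Ternary Equicardinal Matroids}
\label{tern}

This section proves Theorem~\ref{ternary}; the proof does not depend on Section~\ref{finite}. A ternary design $M$ of rank $r$ is \emph{tight} if $6w$ is integer-valued and $6\omega(M)\leq r+7$.

The ternary designs of rank two are $U_{2,3}=AG(1,3)$ and $U_{2,4}=PG(1,3)$, for which $6\omega$ is $9$ and $8$, respectively. When the weights are multiples of $1/6$, contracting a point lowers $6\omega$ by at least one. Hence all contractions of rank at least two of a tight design are tight, and every tight design has $6\omega\in\{r+6,r+7\}$. Note that $AG(2,3)$ and $F_7^-$ are tight, while $U_{3,4}$ and the projective geometries of rank at least three are not.

\begin{lemma}
\label{equal}
Let $M$ be a simple ternary matroid of rank at least three in which all lines have $t$ points, where $t\in\{3,4\}$. Then $\si(M/x)$ is a ternary projective geometry for every point $x$.
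\end{lemma}

\begin{proof}
In a plane containing $x$, there are at least $t$ and at most four lines through $x$. If there are only three, then $t=3$ and the plane has seven points. It is then $F_7$, which is not ternary. So every line of $\si(M/x)$ has four points.
\end{proof}

\begin{lemma}
\label{local}
Let $M$ be a ternary design of rank $n+1\geq 3$ such that every $M_x$ is $PG(n-1,3)$ or $AG(n-1,3)$. Then $M$ is $PG(n,3)$, $AG(n,3)$, $U_{3,4}$, or $F_7^-$, or else $M$ is tight of rank four.
\end{lemma}

\begin{proof}
Call $x$ \emph{projective} or \emph{affine} according to the type of $M_x$. In every plane containing it, a projective point is on four lines and an affine point is on three. Measure weights in units of $3^{1-n}/2$. The points of $PG(n-1,3)$ and of $AG(n-1,3)$ then weigh $2$ and $3$, respectively, and the total weight of the latter exceeds that of the former by $1$.

Suppose first that all points have the same type. By (\ref{point}), they have the same weight, so all lines have the same number $t$ of points. If $t=4$, then $M\cong PG(n,3)$.

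If $t=3$, then all points are projective by Lemma~\ref{equal}. Thus every line of $PG(n,3)$ that meets $M$ does so in exactly three points, and $|E(M)|=3^n$. The complement of $M$ is therefore a subspace and, by its size, a hyperplane. So $M\cong AG(n,3)$.

If $t=2$, then, as $U_{3,5}$ is not ternary, all points are affine. By Lemma~\ref{allaffine}, $n\leq 3$. When $n=2$, we have $M\cong U_{3,4}$. When $n=3$, the design has ten points, each of actual weight $1/6$, so it is tight.

Now suppose both types occur. By (\ref{point}), affine points weigh $u$ and projective points weigh $u+1$, for some $u>0$. Every line weighs $u+3$. If a line has $i$ affine and $j$ projective points, then
\[
(i+j-1)u=3-j\qquad\text{and}\qquad 2\leq i+j\leq 4.
\]
Hence $j$ is $0$, $1$, or $2$, and $u$ lies in $\{3,\frac32,1\}$, $\{2,1,\frac23\}$, or $\{1,\frac12,\frac13\}$, respectively. If $u\neq 1$, then $u$ determines $(i,j)$, so all lines have the same size $t$. A plane containing points of both types then has both $1+3(t-1)$ and $1+4(t-1)$ points, a contradiction.

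Thus $u=1$, and $(i,j)$ is $(4,0)$, $(2,1)$, or $(0,2)$. Every line through an affine point contains a second affine point, so the affine points are not all collinear. A 4-point line and an affine point off it would put that point on four lines in a plane, so $(4,0)$ does not occur. A plane containing an affine point therefore has four affine and three projective points, and it is isomorphic to $F_7^-$. Every plane contains an affine point, as otherwise it would be $U_{3,5}$.

If $n=2$, then $M\cong F_7^-$. If $n\geq 3$, take a projective point $p$. The 3-point lines through $p$ give a subset of $M_p$ that meets every line of $M_p$ in exactly two points. Restrict this subset to a plane $PG(2,3)$ of $M_p$. Counting along the lines through a point in the subset shows that it has five points, while counting from a point outside it gives eight. This is a contradiction.
\end{proof}

Lemma~\ref{local} applies to every ternary design of rank three. Thus the tight designs of rank three are $AG(2,3)$ and $F_7^-$. Both have a point of weight $1/6$. Hence so does every tight design of rank at least three.

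\begin{lemma}
\label{tightlift}
Let $M$ be a ternary design of rank $r\geq 4$. If every $M_x$ is tight, then $M$ is tight.
\end{lemma}

\begin{proof}
Measure weights in units of $1/6$, and let $u$ be the least weight of a point. We have $\omega(M_x)\in\{r+5,r+6\}$ for every point $x$, and $\omega(M_\ell)\in\{r+4,r+5\}$ for every line $\ell$. By (\ref{point}), every point weighs $u$ or $u+1$. Moreover, for $x\in\ell$, the weight $w(\ell-x)=\omega(M_x)-\omega(M_\ell)$ is $1$ or $2$, and it is $1$ when $w(x)=u+1$.

As $M_x$ has a point of weight $1$, some line $\ell$ through $x$ has $w(\ell-x)=1$. Hence $u\leq 1$. If $u=1$, then $M$ is tight. Otherwise, all points of $\ell-x$ weigh $u$, so $u=1/(t-1)$ for some $t\in\{3,4\}$.

Now let $\ell'$ be any line, and let $y$ be a heaviest point on it. Either $w(y)=u+1$, or $w(\ell'-y)\leq 3u<2$. In both cases, $w(\ell'-y)=1$, so $\ell'$ has $t$ points. By Lemma~\ref{equal}, $M_x$ is a projective geometry of rank at least three. This contradicts the fact that $M_x$ is tight.
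\end{proof}

\begin{proposition}
\label{terndesigns}
Every ternary design is standard or tight.
\end{proposition}

\begin{proof}
We use induction on the rank $r$ of the design $M$. By Lemma~\ref{local}, we may assume that $r\geq 4$. By Lemma~\ref{circuitlift}, we may assume that no $M_x$ is a circuit. By Lemmas~\ref{local} and~\ref{tightlift}, we may then assume that there are points $p$ and $y$ such that $M_p$ is a projective or affine geometry that is not tight, while $M_y$ is tight but is not such a geometry.

The contraction of $\cl(\{p,y\})$ is both tight and a projective geometry, so $r=4$. Hence $M_p\cong PG(2,3)$ and $M_y\cong F_7^-$. Every point $x\neq p$ therefore has $w(x)\leq 1/9$. Also $\omega(M_x)$ is $5/3$, $3/2$, or $13/9$. In the last two cases, (\ref{point}) gives $w(x)\geq w(y)+1/6$, which is impossible. Thus $w(x)=w(y)$ for all $x\neq p$.

As $M_y\cong F_7^-$, there are lines $\ell$ and $\ell'$ through $y$ avoiding $p$ such that $w(\ell-y)=1/3$ and $w(\ell'-y)=1/6$. Since $|\ell-y|\leq 3$, the first equation forces $w(y)=1/9$. This contradicts the second.
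\end{proof}

\begin{proof}[Proof of Theorem~\ref{ternary}]
In a self-orthogonal ternary code, all weights are divisible by three. A circuit of a matroid in (iii) is the support of a codeword and has at most eight elements, so it has exactly six. Thus all of the listed matroids are equicardinal.

Conversely, let $N$ be a connected equicardinal ternary matroid with at least two circuits, and let $M=\si(N^\ast)$. If $M$ is standard, then $N$ arises from (i) or (ii). Otherwise, $M$ is tight of rank at least three, and so has a point of weight $1/6$. Then the circuit size of $N$ is a multiple of six, and $N$ is a balanced series extension of a matroid $N_0$ whose series classes have sizes $6w(x)$. The rank of $N_0$ is $6\omega(M)-r(M)$, which is at most seven. All circuits of $N_0$ have six elements, so its code has minimum weight six.

This code is spanned by the vectors supported on the fundamental circuits with respect to a basis. Let $f$ and $g$ be two of these vectors. Their common zeros correspond to a coline of $M$. That coline has four classes, each accounting for two elements of $N_0$, or three classes, each accounting for three. Hence $f+g$ has weight six or nine. Therefore $f\cdot f=g\cdot g=(f+g)\cdot(f+g)=0$, so $f\cdot g=0$. Thus the code is self-orthogonal.
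\end{proof}

\section{Characterizing Real Equicardinal Matroids}
\label{reals}

Our proof of Theorem~\ref{real} relies on the theorem of Ackerman, Buchin, Knauer, Pinchasi, and Rote~\cite{abkpr}.

\begin{theorem}
\label{planar}
Suppose a finite set of points in the real plane has positive weights such that every line spanned by the set has weight one. Then no three of the points are collinear, or all but at most one of them are collinear, or the points form a copy of $F_7^-$.
\end{theorem}

Thus every $\mathbb{R}$-representable design of rank three is uniform or is $F_7^-$. Theorem~\ref{real} is now an immediate consequence of the next result and Proposition~\ref{basics}(iii).

\begin{theorem}
Every $\mathbb{R}$-representable design $M$ of rank at least four is uniform.
\end{theorem}

\begin{proof}
Suppose first that every $M_x$ is uniform. If $M$ had a line with at least three points, then so would $M_x$ for every $x$ off this line. Hence every $M/x$ is simple and uniform, so $M$ is uniform. By induction on the rank, it now suffices to obtain a contradiction when $r(M)=4$ and $M_y\cong F_7^-$ for some point $y$.

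For every point $x\neq y$, the contraction of $\cl(\{x,y\})$ has three or four points. Thus $M_x$ is $U_{3,4}$, $U_{3,5}$, or $F_7^-$. The first is excluded by Lemma~\ref{circuitlift}. The other two have total weight $5/3$, so all points of $M$ have the same weight. As $M_y$ has a point of weight $1/6$, this common weight is $1/(6j)$ for some positive integer $j$.

Two points of weight $1/3$ form a line of $M_y$. So some plane of $M$ is the union of two lines through $y$, each with $2j+1$ points. Every other point $x$ of this plane is on $2j+1$ lines of the plane. As the lines of $M_x$ have at most three points, $j=1$. Hence $\omega(M)=11/6$, every plane has five points, and every line has at most three.

Every line of every $M_x$ contains a point of weight $1/3$. Thus every point of a plane of $M$ is on a 3-point line of that plane. Each plane therefore consists of two 3-point lines meeting in a point, its \emph{center}.

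Let $a$ and $b$ be the numbers of points $x$ for which $M_x$ is $F_7^-$ and $U_{3,5}$, respectively. A point of the first kind is on nine planes and is the center of three of them. A point of the second kind is on ten planes and is the center of all of them. So $M$ has $3a+10b$ planes, and counting incidences gives
\[
5(3a+10b)=9a+10b.
\]
This is impossible, as $a>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abkpr} E. Ackerman, K. Buchin, C. Knauer, R. Pinchasi, and G. Rote. There are not too many magic configurations. \emph{Discrete Comput. Geom.}, 39:3--16, 2008.

\bibitem{bk} J. G. Basterfield and L. M. Kelly. A characterization of sets of $n$ points which determine $n$ hyperplanes. \emph{Proc. Cambridge Philos. Soc.}, 64:585--588, 1968.

\bibitem{bonisoli} A. Bonisoli. Every equidistant linear code is a sequence of dual Hamming codes. \emph{Ars Combin.}, 18:181--186, 1984.

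\bibitem{co} C. Crenshaw and J. Oxley. Ordering circuits of matroids. \emph{Electron. J. Combin.}, 29, 2022. arXiv:2203.08305.

\bibitem{gkw} J. Geelen, J. P. S. Kung, and G. Whittle. Growth rates of minor-closed classes of matroids. \emph{J. Combin. Theory Ser. B}, 99:420--427, 2009.

\bibitem{greene} C. Greene. A rank inequality for finite geometric lattices. \emph{J. Combin. Theory}, 9:357--364, 1970.

\bibitem{lrw} M. Lemos, T. J. Reid, and H. Wu. On the circuit-spectrum of binary matroids. \emph{European J. Combin.}, 32, 2011.

\bibitem{lewis} T. Lewis, J. McNulty, N. A. Neudauer, T. J. Reid, and L. Sheppardson. Bicircular matroid designs. \emph{Ars Combin.}, 110:513--523, 2013.

\bibitem{murty} U. S. R. Murty. Equicardinal matroids. \emph{J. Combin. Theory Ser. B}, 11:120--126, 1971.

\bibitem{magic} U. S. R. Murty. How many magic configurations are there? \emph{Amer. Math. Monthly}, 78:1000--1002, 1971.

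\bibitem{nelson} P. Nelson. Growth rate functions of dense classes of representable matroids. \emph{J. Combin. Theory Ser. B}, 103, 2013. arXiv:1105.4162.

\bibitem{oxley} J. Oxley. \emph{Matroid Theory}. Second edition, Oxford University Press, 2011.

\bibitem{wwz} B. Wei, H. Wu, and S. Zhang. Circuit spectra for binary matroids. arXiv:2611.23730, 2026.

\bibitem{young} H. P. Young. Existence theorems for matroid designs. \emph{Trans. Amer. Math. Soc.}, 183:1--35, 1973.

\bibitem{yme} P. Young, U. S. R. Murty, and J. Edmonds. Equicardinal matroids and matroid designs. In \emph{Proceedings of the Second Chapel Hill Conference on Combinatorial Mathematics and its Applications}, 1970.

\end{thebibliography}

\end{document}
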